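\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathsf{t}}

\begin{document}

\title[Quantum skein embeddings]{Quantum skein actions on set partitions and augmented webs, and their embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim embedded Rhoades' skein module of noncrossing set partitions into the symmetric group module of noncrossing matchings. We lift both the skein action and the embedding to the Hecke algebra over $\mathbb{Z}[q,q^{-1}]$, which solves a problem of Rhoades. We then extend the embedding, with a description of its image, from two rows to every Specht module $S^{(\lambda,1^m)}$. For three rows this gives an integral, rotation-invariant basis of the Hecke module $S^{(d,d,d,1^m)}$, indexed by Kim's augmented webs. For four rows no such basis exists in general.
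\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a $q$-deformation of the skein action of $\symm_n$ on noncrossing set partitions of $[n]:=\{1,\dots,n\}$. Rhoades \cite{Rhoades} constructed that action to explain instances of cyclic sieving, and asked for a version of it for the Hecke algebra \cite[Problem 9.1]{Rhoades}. The action was later realized in fermionic coinvariants \cite{KR} and in the coordinate ring of a partial flag variety \cite{PPS}. Kim \cite{Kim} showed that choosing one pair from each block, in all possible ways, embeds it into the action on noncrossing matchings. We will deform Kim's embedding, read off the quantum skein relations from it, and carry the construction over to higher rank.

To state the results, let $\cA=\mathbb{Z}[q,q^{-1}]$ and $z=q^{-1}-q$. The Hecke algebra $\cH_n$ is generated over $\cA$ by $T_1,\dots,T_{n-1}$, subject to the braid relations and $T_i^2=zT_i+1$. We write $\doteq$ for equality up to a unit $\pm q^k$. The element $\tau=T_{n-1}\cdots T_1$ lifts the long cycle, and $\rot$ denotes the relabelling $j\mapsto j-1 \pmod n$.

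Let $NCM(n)$ be the set of noncrossing matchings of $[n]$, not necessarily perfect. The algebra $\cH_n$ acts on $\cA[NCM(n)]$ by
\begin{equation}\label{matchaction}
T_i\, m=\begin{cases}
-q\,m & i,i+1\text{ are both unmatched, or are matched together},\\
-q^{-1}s_im & i\text{ is unmatched and }i+1\text{ is matched},\\
-q\,s_im+z\,m & i\text{ is matched and }i+1\text{ is unmatched},\\
q^{-1}m+m' & \{i,a\},\{i+1,b\}\text{ are distinct pairs of }m.
\end{cases}
\end{equation}
Here $s_im$ is $m$ with the labels $i$ and $i+1$ exchanged, and $m'$ has $\{i,i+1\},\{a,b\}$ in place of $\{i,a\},\{i+1,b\}$. The last line is the quantum Ptolemy relation.

Let $NCP(n)_0$ be the set of singleton-free noncrossing set partitions of $[n]$, and let $\pi\in NCP(n)_0$. If $i$ and $i+1$ share a block, set $T_i\pi=-q\pi$. Otherwise call their blocks $X\sqcup\{i\}$ and $Y\sqcup\{i+1\}$, and let $Z$ be the union of the two. Form $\pi_2,\pi_3,\pi_4$ by dividing $Z$ instead as
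\[
\pi_2:\ X\cup Y,\ \{i,i+1\};\qquad \pi_3:\ X\cup\{i,i+1\},\ Y;\qquad \pi_4:\ X,\ Y\cup\{i,i+1\}.
\]
For $\sigma\in\{\pi,\pi_2,\pi_3,\pi_4\}$, list all blocks of $\sigma$ by increasing minima, and let $p(\sigma)$ be the position of the later of the two blocks inside $Z$. Put $\widehat\pi_k=q^{2(p(\pi_k)-p(\pi))}\pi_k$, or $\widehat\pi_k=0$ if $\pi_k$ has a singleton. The \emph{quantum skein relation} is
\begin{equation}\label{skein}
T_i\,\pi=q^{-1}\pi+\alpha\,\widehat\pi_2-q\,\widehat\pi_3-\beta\,\widehat\pi_4,\qquad
(\alpha,\beta)=\begin{cases}(q^{-1},q^{-1})&\min Z\in X,\\ (q,q)&\min Z=i,\\ (q,q^{-1})&\min Z\in Y.\end{cases}
\end{equation}
At $q=1$ these are Rhoades' relations.

For $x$ in a block $B$ of $\pi$, let $\dep_\pi(x)$ be the number of blocks $C$ with $\min B<\min C<x$. For a collection $m$ of disjoint sets, let $\dep_\pi(m)$ be the sum of $\dep_\pi(x)$ over all their elements. Let $M_\pi(n)$ be the set of matchings formed by choosing one pair from each block of $\pi$.

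\begin{theorem}\label{main}
The rules above define an action of $\cH_n$ on $\cA[NCP(n)_0]$, and $\tau\pi\doteq\rot(\pi)$. The map
\[
f_n:\cA[NCP(n)_0]\to\cA[NCM(n)],\qquad f_n(\pi)=\sum_{m\in M_\pi(n)}q^{\dep_\pi(m)}\,m,
\]
is an $\cH_n$-equivariant embedding onto an $\cA$-module direct summand. In particular, it remains an embedding over any commutative ring, with $q$ specialized to any unit.
\end{theorem}

Kim's theorem is the case $q=1$ over $\mathbb{C}$. Partitions with singletons are treated in Remark~\ref{singletons}. As an example, $T_3\{123,45\}=q^{-1}(\{123,45\}+\{125,34\}-\{12,345\})$, and
\[
f_5(\{125,34\})=\{12,34\}+q\{15,34\}+q\{25,34\}.
\]

The matchings with $d$ pairs span the induction product of $S^{(d,d)}$ with a sign module. Write $M_n^\lambda$ for the same product with an arbitrary Specht module $S^\lambda$. Kim \cite[Section 5]{Kim} asked how to isolate the constituent $(\lambda,1^{n-|\lambda|})$ of $M_n^\lambda$. For $\lambda$ with at most $r$ rows we place $M_n^\lambda$ inside an algebra $\Lambda_n$. This algebra has an element $\Theta_1$ of degree one, and elements $h(B)$, the sums of the quantum determinants on the $r$-subsets of $B\subseteq[n]$.

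\begin{theorem}\label{general}
Let $\lambda$ have exactly $r$ rows and at most $n$ boxes, and let $\bar\lambda$ be $\lambda$ without its first column.
\begin{enumerate}
\item[(a)] The module $K_n^\lambda:=\{v\in M_n^\lambda:\Theta_1v=0\}$ equals $h([n])\,M_n^{\bar\lambda}$. It is isomorphic over $\cA$ to $S^{(\lambda,1^{n-|\lambda|})}$, and it is an $\cA$-module direct summand of $M_n^\lambda$.
\item[(b)] Suppose $\lambda=(d^r)$ with $r\ge2$. For a noncrossing partition $\pi$ of $[n]$ with blocks $B_1,\dots,B_d$ of size at least $r$, listed by increasing minima, put $F(\pi)=h(B_1)\cdots h(B_d)$. These vectors form a basis of an $\cA$-module direct summand of $K_n^\lambda$, and $\tau F(\pi)\doteq F(\rot(\pi))$. For $r=2$ they are the vectors $f_n(\pi)$, and they span $K_n^\lambda$.
\end{enumerate}
\end{theorem}

For $r=3$ there are too few noncrossing partitions to give a basis. An \emph{augmented web} is a planar bipartite graph in a disk, with black and white interior vertices, such that
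\begin{itemize}
\item each of the $n$ boundary vertices has degree one and is adjacent to a black vertex;
\item white vertices have degree $3$, and black vertices have degree at least $3$;
\item every component meets the boundary, and no cycle has length less than $6$.
\end{itemize}
Let $AW(n,d)$ be the set of augmented webs with $d$ more black than white vertices.

\begin{theorem}\label{webs}
For $n\ge3d\ge3$, the submodule $K_n^{(d,d,d)}\cong S^{(d,d,d,1^{n-3d})}$ of $M_n^{(d,d,d)}$ has an $\cA$-basis $\{F(G):G\in AW(n,d)\}$, given by the evaluation rule of Section~\ref{sec:webs}. It satisfies $\tau F(G)\doteq F(\rot(G))$.
\end{theorem}

The closest earlier results are all at $q=1$. Fraser, Patrias, Pechenik, and Striker \cite{FPPS} attached jellyfish invariants in $S^{(d^r,1^{n-rd})}$ to set partitions, and proved that the noncrossing ones are independent. Our vectors $F(\pi)$ play their role for $\cH_n$. Kim \cite{KimWebs} counted augmented webs and built from them a rotation-invariant basis over $\mathbb{C}$, with skein relations that involve the coefficient $\frac12$, and related this basis to ordinary webs. We use Kim's count and follow the same strategy of reduction by local relations. Our white vertex is chosen so that no denominators occur. We do not claim that our basis specializes to Kim's, or that it shares the reflection symmetry of Kim's basis.

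The idea of multiplying the elements $h(B)$ is from \cite{Kim}, and the use of fermionic variables is from \cite{KR}. The operators $\Theta_a$ below are modelled on the odd root vectors of $U_q(\mathfrak{gl}(r|1))$. Over a field of characteristic zero with $q$ generic or $q=1$, the description of a Specht module as a kernel is a form of super Schur--Weyl duality \cite{BR,Moon}.

Section 2 collects background. Section 3 constructs the embedding and proves Theorem~\ref{main}. Section 4 determines the image and proves Theorem~\ref{general}. Section 5 proves Theorem~\ref{webs}, and Section 6 shows that its analog for four rows is false.

\section{Background}

\subsection{$\cH_n$-representation theory}
Fix $r\ge1$. Let $W$ be the free $\cA$-module on the letters $0,1,\dots,r$, and let $V$ be the span of the nonzero letters. We write basis tensors as words. The \emph{support} of a word is the set of positions of its nonzero letters, and its \emph{degree} is their number. Define $T$ on $W\otimes W$ by
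\begin{equation}\label{T}
\begin{aligned}
T(aa)&=q^{-1}aa,& T(ab)&=ba,& T(ba)&=ab+z\,ba,\\
T(00)&=-q\,00,& T(0a)&=-q^{-1}a0,& T(a0)&=-q\,0a+z\,a0,
\end{aligned}
\end{equation}
where $a$ is any nonzero letter and $b>a$. Applying $T$ in positions $i,i+1$ gives an action of $\cH_n$ on $W^{\otimes n}$. Indeed, after rescaling by units, the rearrangements of a given word are the standard basis of a module induced from a rank one module of a parabolic subalgebra. The \emph{sign module} is the rank one module with all $T_i=-q$.

For $k\le r$ let $\delta_k=\sum_u(-q)^{\inv(u)}u$, summed over the orderings $u$ of the $k$ largest letters, and put $\delta=\delta_r$. For $\lambda\vdash k$ with column lengths $r\geq\lambda_1'\ge\lambda_2'\ge\cdots$, the \emph{Specht module} is
\[
S^\lambda=\cH_k\cdot(\delta_{\lambda'_1}\otimes\delta_{\lambda'_2}\otimes\cdots)\subseteq V^{\otimes k}.
\]
Up to isomorphism it does not depend on $r$. Over $\QQ(q)$ the Hecke algebra is split semisimple, the Specht modules are its irreducibles, and dimensions and induction multiplicities agree with those of the symmetric group \cite{DJ,GP}.

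Let $M_n^\lambda\subseteq W^{\otimes n}$ be the direct sum of the copies of $S^\lambda$ placed on the $k$-subsets of $[n]$, with zeros elsewhere. This is the induction product of a sign module with $S^\lambda$, and it is generated by the copy in the last $k$ positions. By the dual Pieri rule, its constituents over $\QQ(q)$ are the $S^\mu$ with $\mu/\lambda$ a vertical strip of size $n-k$, each occurring once.

\subsection{Quantum determinants and matchings}
The next lemma is standard. We prove it to fix the constant.

\begin{lemma}\label{det}
The vectors on which every $T_i$ acts by $-q$ are the multiples of $\delta$ in $V^{\otimes r}$, and only $0$ in $V^{\otimes(r+1)}$. For every nonzero letter $a$ we have $T_r\cdots T_1(a\otimes\delta)=q^{-1}\delta\otimes a$.
\end{lemma}
\begin{proof}
The $(-q)$-eigenspace of $T$ on $V\otimes V$ is spanned by the $ab-q\,ba$ with $a<b$, which gives the first assertion. By the braid relations, $T_1,\dots,T_{r-1}$ act by $-q$ on $T_r\cdots T_1(a\otimes\delta)$. Since $T$ preserves the multiset of letters, this vector is a multiple of $\delta\otimes a$. Each use of the term $z\,ba$ in \eqref{T} strictly decreases the letter being carried to the right, so such terms contribute nothing to words ending in $a$. In the remaining term $a$ passes every letter, and it gains a factor $q^{-1}$ on passing its own copy.
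\end{proof}

For disjoint $r$-subsets $I_1,\dots,I_d$ of $[n]$, let $\delta[I_1|\cdots|I_d]$ be the tensor with a copy of $\delta$ on each $I_k$ and zeros elsewhere. When $r=2$, we identify a noncrossing matching $\{I_1,\dots,I_d\}$ with this tensor. These tensors are independent, because the lexicographically greatest word of each has $2$ at the left endpoints and $1$ at the right endpoints.

Under this identification \eqref{T} becomes \eqref{matchaction}. The first three lines are immediate. For the last, $T(u)=q^{-1}u+\gamma(u)\delta$ on $V\otimes V$, where $\gamma(12)=-q^{-1}$, $\gamma(21)=1$ and $\gamma(11)=\gamma(22)=0$, and we have $(\gamma\otimes\id)(a\otimes\delta)=a=(\id\otimes\gamma)(\delta\otimes a)$.

\section{The embedding}

We first make $W^{\otimes n}$ into an algebra. We then show that the first factor of $h(B_1)\cdots h(B_d)$ can be replaced by $h([n])$, which commutes with the Hecke action. This reduces the skein relation to a calculation with one block.

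Put $R_i=-qT_i$. For $u\in V^{\otimes k}$ and a list $J$ of $k$ distinct elements of $[n]$, define $u[J]\in W^{\otimes n}$ as follows. If $J$ is increasing, place $u$ in the positions $J$ and zeros elsewhere. If the $i$th entry of $J$ exceeds the next, set $u[J]=(R_iu)[J']$, where $J'$ has those two entries exchanged. The braid relations make this well defined.

\begin{definition}
Let $\Lambda_n$ be $W^{\otimes n}$ with the product $u[J]\cdot v[J']=(u\otimes v)[JJ']$ for disjoint lists $J,J'$, and $u[J]\cdot v[J']=0$ otherwise. For a nonzero letter $a$ and $B\subseteq[n]$, put
\[
\theta_{a,j}=a[j],\qquad \Theta_a^B=\sum_{j\in B}\theta_{a,j},\qquad \Theta_a=\Theta_a^{[n]},\qquad
h(B)=\Theta_1^B\cdots\Theta_r^B=\sum_{I\subseteq B,\ |I|=r}\delta[I].
\]
\end{definition}

Concatenation respects the sorting rule, so the product is well defined and associative. Its unit is the word $0\cdots0$. We will use two commutation rules. If the support of a word $x$ lies to the left of $B$, then
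\begin{equation}\label{pass}
\Theta_a^B\,x=\sum_b x_{ab}\,\Theta_b^B
\end{equation}
for some $x_{ab}$ with the same support as $x$. By Lemma~\ref{det},
\begin{equation}\label{zeta}
\theta_{a,j}\,h(B)=\zeta\,h(B)\,\theta_{a,j}\quad\text{for }j>\max B,\qquad\text{where }\zeta:=(-1)^rq^{r-1}.
\end{equation}

\begin{lemma}\label{commute}
If $B$ contains both or neither of $i$ and $i+1$, then left multiplication by $\Theta_a^B$ commutes with $T_i$. Hence so does left multiplication by $h(B)$.
\end{lemma}
\begin{proof}
Let $j\ne i,i+1$. On words with two nonzero letters in positions $i,i+1$, multiplication by $\theta_{a,j}$ commutes with $T_i$ by the braid relations. On other words, $T_i$ changes neither the sequence of nonzero letters nor the number of them to the left of $j$, and its coefficients depend only on the support. So the two operators commute there as well.

For $\theta_{a,i}+\theta_{a,i+1}$, rule \eqref{pass} reduces the claim to $n=2$. There $\Theta_a$ kills degree two, and
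\[
\Theta_a(00)=a0+0a,\qquad \Theta_a(0b)=ab,\qquad\Theta_a(b0)=-qT(ab).
\]
The three required identities are $T(a0+0a)=-q(a0+0a)$, $\Theta_aT(0b)=T(ab)$, and $\Theta_aT(b0)=-q\,ab-qzT(ab)=-qT^2(ab)$. All follow from \eqref{T}.
\end{proof}

\begin{lemma}\label{kill}
We have $\Theta_a^B\,h(B)=0$.
\end{lemma}
\begin{proof}
The component of this product on an $(r+1)$-subset of $B$ is $\sum_{w\in\symm_{r+1}}R_w(a12\cdots r)$, where $R_w$ is the product of the $R_i$ along a reduced word for $w$. For each $i$ the sum $\sum_wR_w$ has $1+R_i$ as a left factor, and $T_i(1+R_i)=-q(1+R_i)$. Now apply Lemma~\ref{det}.
\end{proof}

Call a list $(B_1,\dots,B_d)$ of disjoint nonempty sets \emph{admissible} if $B_k$ avoids the interval $[\min B_l,\max B_l]$ whenever $k<l$. The blocks of a noncrossing partition, listed by increasing minima, are admissible. We use that order to define $F(\pi)=h(B_1)\cdots h(B_d)$ for a noncrossing partition $\pi$ of any subset of $[n]$. It vanishes if some block has fewer than $r$ elements. The first formula below deforms \cite[Lemma 4.3]{Kim}.

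\begin{lemma}\label{absorb}
If $(B_1,\dots,B_d)$ is admissible with union $Z$, then
\[
h(B_1)h(B_2)\cdots h(B_d)=h(Z)h(B_2)\cdots h(B_d).
\]
For a noncrossing partition $\pi$ with blocks $B_1,\dots,B_d$,
\begin{equation}\label{expand}
F(\pi)=\sum_{I_k\subseteq B_k,\ |I_k|=r}\zeta^{\dep_\pi(\{I_1,\dots,I_d\})}\,\delta[I_1|\cdots|I_d].
\end{equation}
\end{lemma}
\begin{proof}
Let $x$ be a word whose support avoids $[\min B,\max B]$. Factor it as $x'x''$, with $x'$ supported to the left of $B$ and $x''$ to the right. By \eqref{zeta},
\[
x\,h(B)=\zeta^{\deg x''}x'\,h(B)\,x''.
\]
Applying this to one block at a time gives \eqref{expand}. Together with \eqref{pass} and Lemma~\ref{kill}, it also gives $\Theta_a^B\,x\,h(B)=0$. Hence, for $y$ supported in $B_1$ and $l\geq2$, the element $\Theta_a^{B_l}$ annihilates $y\,h(B_2)\cdots h(B_d)$. So $\Theta_a^Z$ and $\Theta_a^{B_1}$ act in the same way on all such products. Use this for $a=r,r-1,\dots,1$ in turn.
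\end{proof}

By \eqref{T}, if $y\in W^{\otimes(n-1)}$ has degree $k$, then
\begin{equation}\label{shift}
\tau(0\otimes y)=(-1)^{n-1}q^{n-1-2k}\,y\otimes0.
\end{equation}

\begin{proposition}\label{independent}
Let $r\ge2$, and let $\pi$ range over the noncrossing partitions of $[n]$ with blocks of size at least $r$. The vectors $F(\pi)$ form a basis of an $\cA$-module direct summand of $\Lambda_n$. If $\pi$ has $d$ blocks and $b$ is the second smallest element of the block containing $1$, then
\[
\tau F(\pi)=(-1)^{n-1}q^{n-1-2r(d-1)}\,\zeta^{r\,\dep_\pi(b)}\,F(\rot(\pi)).
\]
\end{proposition}
\begin{proof}
By \eqref{expand}, $F(\pi)$ is a sum, with unit coefficients, of the words that use each nonzero letter once in each block. Order words lexicographically using $r>\dots>2>0>1$. The greatest word in $F(\pi)$ has the letter $r$ at the minima of the blocks and the letter $1$ at their maxima. These two sets determine a noncrossing partition. Vectors with distinct greatest words and unit leading coefficients extend to a basis of $\Lambda_n$, which proves the first claim.

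Write $B_k'=\rot(B_k)$. The list $(B_1',\dots,B_d')$ is admissible, and $h(B_2)\cdots h(B_d)$ has the letter $0$ in position $1$. By Lemmas~\ref{commute} and~\ref{absorb} and by \eqref{shift},
\[
\tau F(\pi)=h([n])\,\tau\big(h(B_2)\cdots h(B_d)\big)=(-1)^{n-1}q^{n-1-2r(d-1)}\,h(B_1')\cdots h(B_d').
\]
To restore the order by minima, move $h(B_1')$ past the next $\dep_\pi(b)$ factors. Their blocks lie entirely to the left of $B_1'$, so each contributes $\zeta^r$ by \eqref{zeta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $r=2$. Then $\zeta=q$, and $F(\pi)=f_n(\pi)$ by \eqref{expand}. In view of Proposition~\ref{independent}, it is enough to show that $T_i$ acts on the vectors $F(\pi)$ by the stated rules. If $i$ and $i+1$ share a block, Lemma~\ref{commute} gives $T_iF(\pi)=F(\pi)\cdot T_i(0\cdots0)=-qF(\pi)$.

Otherwise, let $\sigma$ range over $\pi,\pi_2,\pi_3,\pi_4$. We first prove the relation for the restrictions $\sigma|_Z$, which have two blocks each. If $B$ is a proper nonempty interval of the ordered set $Z$, then Lemma~\ref{absorb} and \eqref{zeta} give
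\begin{equation}\label{twoblocks}
h(Z)h(B)=\begin{cases}F(\{Z\setminus B,B\})&\min Z\notin B,\\ q^2F(\{Z\setminus B,B\})&\min Z\in B.\end{cases}
\end{equation}
Write $j=i+1$, and denote unions by juxtaposition. If $\min Z\notin Y$, then $jY$ is an interval of $Z$ with least element $j$, and
\begin{align*}
T_i\,h(jY)&=-q\,h(Y)-q^{-1}\sum_{y\in Y}\delta[i,y]\\
&=q^{-1}h(jY)+q^{-1}h(ij)-q\,h(Y)-q^{-1}h(ijY).
\end{align*}
If $\min Z\in Y$, then $Xi$ is an interval of $Z$ with greatest element $i$, and
\begin{align*}
T_i\,h(Xi)&=-q\,h(X)+\sum_{x\in X}\big(z\,\delta[x,i]-q\,\delta[x,j]\big)\\
&=q^{-1}h(Xi)+q\,h(ij)-q\,h(Xij)-q^{-1}h(X).
\end{align*}
Multiply on the left by $h(Z)$, which commutes with $T_i$, and apply \eqref{twoblocks}. The factor $q^2$ occurs only when $\min Z=i$, and then only for $ij$ and $ijY$. In all cases we obtain
\begin{equation}\label{local}
T_iF(\pi|_Z)=q^{-1}F(\pi|_Z)+\alpha F(\pi_2|_Z)-qF(\pi_3|_Z)-\beta F(\pi_4|_Z).
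\end{equation}

Now let $\mathcal O$ be the set of blocks of $\pi$ outside $Z$. Since $i$ and $j$ are adjacent, $\mathcal O\cup\{Z\}$ is noncrossing, and so is each $\sigma$. For $x\in C\in\mathcal O$, the interval $(\min C,x)$ contains all of $Z$ or none of it, so $\dep_\sigma(x)$ does not depend on $\sigma$. For $x\in Z$, let $t(x)$ count the $C\in\mathcal O$ with $\min C<x$. If $B$ is the block of $\sigma$ containing $x$, then
\[
\dep_\sigma(x)=\dep_{\sigma|_Z}(x)+t(x)-t(\min B).
\]
For a noncrossing matching $m$ of $Z$, let $t(m)$ be the sum of $t(x)$ over its matched points, and put
\[
\Phi(m)=q^{t(m)}\sum_{m''}q^{\dep_\pi(m'')}\,(m\cup m''),
\]
where $m''$ chooses one pair from each block of $\mathcal O$. As $t(i)=t(j)$, the linear map $\Phi$ commutes with $T_i$ by \eqref{matchaction}. The values of $t$ at the minima of the two blocks of $\sigma|_Z$ are $t(\min Z)$ and $p(\sigma)-2$. Therefore
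\[
\Phi(F(\sigma|_Z))=q^{2t(\min Z)+2p(\sigma)-4}F(\sigma),
\]
and applying $\Phi$ to \eqref{local} yields \eqref{skein}.
\end{proof}

\begin{remark}\label{singletons}
Taking induction products with sign modules extends the action to all noncrossing partitions. If $i$ or $i+1$ is a singleton, use the first three lines of \eqref{matchaction}, with singletons in the role of unmatched points. If neither is, set the singletons aside and use the rules for $NCP(n)_0$. This deforms the whole of Rhoades' module.
\end{remark}

\section{The image}

Fix $\lambda$ as in Theorem~\ref{general}, and put $\nu=(\lambda,1^{n-|\lambda|})$. Let $N$ be the number of rows of $\nu$, and let
\[
g=h([N])\otimes\delta_{\lambda_2'}\otimes\delta_{\lambda_3'}\otimes\cdots\in M_n^\lambda,
\]
where $h([N])$ is taken in $\Lambda_N$. We identify the module $\cH_ng$ and then compare its leading words with those of $K_n^\lambda$.

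\begin{lemma}\label{cyclic}
We have $\cH_ng=h([n])M_n^{\bar\lambda}\subseteq K_n^\lambda$, and $\cH_ng\cong S^\nu$.
\end{lemma}
\begin{proof}
The module $M_n^{\bar\lambda}$ is generated by $y=0^N\otimes\delta_{\lambda_2'}\otimes\cdots$. We have $h([n])y=g$, because all positions after $N$ are occupied in $y$. The equality and the containment now follow from Lemmas~\ref{commute} and~\ref{kill}.

Over $\QQ(q)$, the nonzero module $\cH_ng$ is thus a submodule of $M_n^\lambda$ and a quotient of $M_n^{\bar\lambda}$. If $\mu\vdash n$ contains $\lambda$ and $\mu/\bar\lambda$ is a vertical strip, then $\mu=\nu$. So $\cH_ng$ becomes isomorphic to $S^\nu$ over $\QQ(q)$. Both $g$ and the defining generator of $S^\nu$ span a sign module for the parabolic subalgebra of type $\nu'$, and this sign module has multiplicity one in $S^\nu$. The isomorphism can therefore be scaled to match the two generators. It then restricts to an isomorphism over $\cA$.
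\end{proof}

In this section the \emph{leading word} of a vector is its lexicographically greatest word for the order $r>\dots>1>0$. For a standard tableau $t$ of shape $\nu$, define a word $u(t)$ as follows. Its $j$th letter is $r+1-k$ if $j$ lies in row $k\le r$, and $0$ if $j$ lies lower. Distinct tableaux give distinct words.

\begin{lemma}\label{leading}
For each standard tableau $t$ of shape $\nu$, some $g_t\in\cH_ng$ has leading word $u(t)$ with unit coefficient.
\end{lemma}
\begin{proof}
We use the Bruhat order $\preceq$ on rearrangements of a word, in which the weakly increasing word is least. The lexicographic order refines it. We construct $g_t$ so that $u(t)$ has unit coefficient and all words of $g_t$ are $\preceq u(t)$.

If $t$ is filled column by column, take $g_t=g$. Otherwise some $i+1$ lies in a column strictly to the left of $i$, and hence in a lower row. Exchanging $i$ and $i+1$ gives a standard tableau $t'$ with $u(t')\prec s_iu(t')=u(t)$. By induction $g_{t'}$ exists, and we put $g_t=T_ig_{t'}$. For each word $u$, the vector $T_iu$ is a combination of $u$ and $s_iu$, with unit coefficient on $s_iu$. The lifting property of the Bruhat order gives $s_iu\preceq u(t)$ whenever $u\preceq u(t')$. Among the words of $g_{t'}$, only $u(t')$ contributes to the coefficient of $u(t)$.
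\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
(a) The $g_t$ form a basis of a direct summand of $\Lambda_n$. This summand lies in $\cH_ng$ and has the same rank by Lemma~\ref{cyclic}, so it equals $\cH_ng$. The special case $n=|\lambda|$ shows that $S^\lambda$ is a direct summand of $V^{\otimes|\lambda|}$, and that its leading words are the words of standard tableaux of shape $\lambda$.

Let $0\ne v\in K_n^\lambda$ have leading word $u$. The component of $v$ on the support of $u$ is an element of $S^\lambda$. Hence the nonzero letters of $u$ form the word of a standard tableau of shape $\lambda$.

Suppose that the first $0$ of $u$, in position $j$, comes before every $1$. Change it to $1$, and call the result $u'$. By \eqref{T}, left multiplication by $\theta_{1,p}$ changes a $0$ in position $p$ to $1$ and multiplies by a unit. So the coefficient of $u'$ in $\Theta_1v$ comes from the words obtained from $u'$ by changing one $1$ to $0$. One of these is $u$. All the others are greater than $u$, so they do not occur in $v$. This contradicts $\Theta_1v=0$.

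Thus the first $1$ of $u$ precedes every $0$, and $u=u(t)$ for a standard tableau $t$ of shape $\nu$. Subtracting a multiple of $g_t$ and repeating shows that $v\in\cH_ng$. With Lemma~\ref{cyclic}, this proves (a).

(b) By the definition of the product, $h(B_2)\cdots h(B_d)\in M_n^{\bar\lambda}$. So $F(\pi)\in K_n^\lambda$ by Lemma~\ref{absorb} and (a), and Proposition~\ref{independent} applies. For $r=2$, the span of these vectors contains $g$ and is $\cH_n$-stable by Theorem~\ref{main}. It is therefore all of $K_n^\lambda$.
\end{proof}

\section{Augmented webs}\label{sec:webs}

Now let $r=3$ and $Q=q^2$, so that $\zeta=-Q$. The one result on augmented webs that we need is the following, which was conjectured in \cite{Kim}.

\begin{theorem}[Kim \cite{KimWebs}]\label{count}
The cardinality of $AW(n,d)$ is the number of standard Young tableaux of shape $(d,d,d,1^{n-3d})$.
\end{theorem}

We will evaluate arbitrary planar diagrams in $K_n^{(d,d,d)}$, show that their values span it, and reduce every diagram to augmented webs. An interior edge must be able to carry several letters, so we begin by enlarging $\Lambda_n$.

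\subsection{Morphisms}
Let $R=-qT$. Let $E=E^0\oplus\dots\oplus E^3$ be the quantum exterior algebra of $V$, with relations $aa=0$ and $ba=-q\,ab$ for $a<b$. These relations span the kernel of $1+R$ on $V\otimes V$. We write $\mathbf 1$ for the unit of $E$ and of its tensor powers, and $\vol=123$ for the top element of $E$.

Let $E_l=E^{\otimes l}$ be the braided tensor power of this algebra \cite[Chapters 9--10]{Majid}. Thus the generators $\theta_{a,j}$ of the $j$th factor satisfy the relations of $E$, and generators of different factors are exchanged by $R$, as in $\Lambda_l$. Killing all tensors with a factor of degree at least two is an algebra map $E_l\to\Lambda_l$, which we call \emph{truncation}.

The sums $\Theta_a=\sum_j\theta_{a,j}\in E_l$ satisfy the relations of $E$, since the cross terms of a relation are its images under $1+R$. So $E_l$ is a left $E$-module, with $\Theta_a=0$ on $E_0=\cA$. Put $h_l=\Theta_1\Theta_2\Theta_3\in E_l$. For $l\geq1$ the map
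\begin{equation}\label{free}
E\otimes E_{l-1}\to E_l,\qquad e\otimes y\mapsto e\cdot(\mathbf 1\otimes y),
\end{equation}
is an isomorphism, being unitriangular with respect to the degree of the first factor.

After extending scalars, $U=U_q(\mathfrak{sl}_3)$ acts on $V$, and $R$ is a scalar $\kappa$ times the braiding of $U$-modules. The invariants in $V^{\otimes3d}$ are spanned by $S^{(d,d,d)}$ \cite{Jimbo}. Since $\delta$ is invariant, Lemma~\ref{det} gives $\kappa^3=\zeta$. The product in $E_l$, truncation, and the map \eqref{free} are $U$-linear. Here and below, invariance and $U$-linearity are understood after extending scalars.

\begin{definition}
A \emph{morphism of weight $s$} is an $\cA$-linear map $E_k\to E_l$ that raises degree by $3s$ and is both $E$-linear and $U$-linear. Let $K(l,s)\subseteq E_l$ be the module of morphisms $E_0\to E_l$ of weight $s$. It consists of the invariants of degree $3s$ killed by every $\Theta_a$.
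\end{definition}

A morphism $\phi$ of weight $s$ is applied to consecutive factors of a longer tensor by the rule
\begin{equation}\label{extend}
x\otimes u\otimes y\mapsto\zeta^{s\deg y}\,x\otimes\phi(u)\otimes y.
\end{equation}
This is again a morphism. Indeed, by naturality of the braiding, moving a generator to the right past $\phi(u)$ gives $\kappa^{3s}=\zeta^s$ times the result of moving it past $u$ and then applying $\phi$. The scalar in \eqref{extend} compensates for exactly this factor. Morphisms applied to disjoint groups of factors commute up to a power of $\zeta$.

The elements of $E$ killed by all generators are the multiples of $\vol$. By \eqref{free}, the map $y\mapsto h_l\cdot(\mathbf 1\otimes y)$ is therefore an isomorphism from the invariants of degree $3(s-1)$ in $E_{l-1}$ onto $K(l,s)$. We call $y$ the \emph{symbol} of its image. It is recovered as the coefficient of $\vol$ in the first factor.

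Let $Y_{i_1\cdots i_l}$ be the component of $h_l$ in $E^{i_1}\otimes\dots\otimes E^{i_l}$, where $i_1+\dots+i_l=3$. The invariants of that multidegree have rank one by the Pieri rule. The nonzero coefficients of $Y_{i_1\cdots i_l}$ are units, so it generates them over $\cA$.

\subsection{Evaluating diagrams}
A \emph{diagram} is a planar graph in a disk with $l$ boundary points of degree one, black interior vertices of any degree, and white interior vertices of degree three. It need not be bipartite. Draw it with the boundary points along the top and with the legs of every vertex leaving upward. Reading from bottom to top, compose the following morphisms using \eqref{extend}.
\begin{itemize}
\item A black vertex of degree $k$ is $h_k\in K(k,1)$, and a cup is $h_2$.
\item A cap is the morphism $\cap:E_2\to E_0$ of weight $-1$ that sends $\mathbf 1\otimes y$ to the coefficient of $\vol$ in $y$. It exists and is unique by \eqref{free}.
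\item A white vertex is the element $\omega\in K(3,2)$ with symbol $\eta=Y_{03}+Y_{12}-Q^{-1}Y_{30}$.
\end{itemize}
The result is the \emph{value} $\langle G\rangle\in K(l,s)$ of the diagram $G$, and we call $s$ the weight of $G$. Define $F(G)$ to be the truncation of $\langle G\rangle$. An augmented web with $b$ black and $w$ white vertices has $3w$ interior edges, so its weight is $b+2w-3w=b-w$.

To rotate $v\in K(l,s)$, insert it inside a cup and cap off the first two legs. Suppose $v$ has symbol $y$. Since the cup is $h_2\cdot\mathbf 1$ and both operations are $E$-linear,
\begin{equation}\label{rotation}
\rot(v)=\zeta^{-\deg y}\,h_l\cdot(y\otimes\mathbf 1).
\end{equation}

\begin{lemma}\label{isotopy}
Up to a unit, $\langle G\rangle$ does not depend on the drawing of $G$. It is unchanged up to a unit when a black vertex of degree two is inserted in an edge, or an edge between distinct black vertices is contracted.
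\end{lemma}
\begin{proof}
Two drawings differ by exchanges of heights, zigzags, and rotations of vertices; see \cite{Selinger}. Heights were dealt with above. Black vertices are fixed by rotation, by \eqref{rotation}.

For the other moves, let $x_1,\dots,x_l$ satisfy $x_jx_i=Qx_ix_j$ for $i<j$. Map cubics in these variables to $E_l$ by
\[
x_ix_jx_k\mapsto\sum_{abc\in\symm_3}(-q)^{\inv(abc)}\theta_{a,i}\theta_{b,j}\theta_{c,k}.
\]
This is well defined because $R_1\delta=R_2\delta=Q\delta$. Write $[k]_Q=1+Q+\dots+Q^{k-1}$. The cubic $(x_1+\dots+x_l)^3$ maps to $[3]_Q!\,h_l$. By the $Q$-multinomial theorem, $x_1^{i_1}\cdots x_l^{i_l}$ maps to $[i_1]_Q!\cdots[i_l]_Q!\,Y_{i_1\cdots i_l}$. Let $\equiv$ denote congruence modulo the right ideal generated by $x_1+\dots+x_l$. Cubics in that ideal map into $\sum_a\Theta_aE_l$. With $x=x_2+\dots+x_l$, so that $xx_1=Qx_1x$, we have
\begin{equation}\label{cube}
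x_1^3\equiv-Q^2x_1^2x\equiv Q^3x_1x^2\equiv-Q^3x^3.
\end{equation}

Each zigzag is an $E$-linear endomorphism of $E$ of weight zero, so it is the scalar by which it acts on $\mathbf 1$. The two scalars are $\cap(\mathbf 1\otimes\vol)=1$ and $\cap(\vol\otimes\mathbf 1)=-Q^3$, the latter by \eqref{cube} with $l=2$. Both are units.

For the white vertex take $l=3$ and $P(u,v)=v^3+[3]_Q\,uv^2-Q^{-1}u^3$. The cubics $P(x_1,x_2)$ and $P(x_2,x_3)$ map to $[3]_Q!\,\eta\otimes\mathbf 1$ and $[3]_Q!\,\mathbf 1\otimes\eta$ respectively. By \eqref{cube},
\begin{align*}
P(x_1,x_2)&\equiv x_2^3-[3]_Q(x_2+x_3)x_2^2+Q^2(x_2+x_3)^3\\
&=-Qx_2^3+Q^2[3]_Q\,x_2x_3^2+Q^2x_3^3=Q^2P(x_2,x_3).
\end{align*}
Since $h_3\Theta_a=0$, formula \eqref{rotation} gives $\rot(\omega)\doteq\omega$.

Finally, bending down the first leg of $h_{k+1}$ gives the morphism $\Delta^{(k)}:E_1\to E_k$ of weight zero with $\mathbf 1\mapsto\mathbf 1$. For $k=1$ this is the identity. By $E$-linearity, applying $\Delta^{(k)}$ to any leg of $h_j$ gives $h_{j+k-1}$.
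\end{proof}

We write $\Delta=\Delta^{(2)}$ and $\epsilon=\Delta^{(0)}$.

\subsection{Skein relations}
Let $\mu:E_2\to E_1$ be the white vertex with its first leg bent down on the left and its third leg bent down on the right. For $x\in E^k$, only the term $Y_{k,3-k}$ of $\eta$ contributes to $\mu(\mathbf 1\otimes x)$. The left cap gives a factor $\zeta^{-3}$, and the right cap gives the zigzag scalar $-Q^3=\zeta^3$. Hence
\[
\mu(\mathbf 1\otimes x)=x,\quad x,\quad 0,\quad -Q^{-1}x\qquad\text{for }k=0,1,2,3\text{ respectively}.
\]

\begin{lemma}\label{crossing}
Truncation intertwines the operator $T$ on $\Lambda_2$ with the morphism
\[
q^{-1}\id-q^{-1}\Delta\circ\mu-q\,\Delta\circ(\id\otimes\epsilon):E_2\to E_2.
\]
\end{lemma}
\begin{proof}
Both composites $E_2\to\Lambda_2$ commute with the $\Theta_a$, by Lemma~\ref{commute}. By \eqref{free} it suffices to compare them on $\mathbf 1\otimes x$. For $x=\mathbf 1$ both give $-q\,00$. For a letter $x=a$, the displayed morphism gives $q^{-1}0a-q^{-1}(a0+0a)=T(0a)$. For $\deg x\ge2$ both give zero.
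\end{proof}

The next lemma supplies the relations that remove small vertices and short cycles.

\begin{lemma}\label{small}
For $l\le4$, the module $K(l,s)$ is spanned over $\cA$ by values of diagrams with at most one white vertex. For $l\le2$, no white vertex is needed.
\end{lemma}
\begin{proof}
The case $l=0$ is clear. Otherwise $K(l,s)=0$ unless $1\le s\le l$. For $s=1$ it is spanned by one black vertex, and for $s=l$ by $l$ black vertices of degree one. Three cases remain. We compute symbols up to units.

\emph{The case $(l,s)=(3,2)$.} The three diagrams made of a cup and a black vertex of degree one have symbols $Y_{30}$, $Y_{03}$ and $h_2=Y_{30}+Y_{21}+Y_{12}+Y_{03}$. Together with $\eta$, these span all four $Y_{ij}$.

\emph{The case $(l,s)=(4,2)$.} Let $v\in K(3,2)$ have symbol $y$. Applying $\Delta$ to one of the three legs of $v$ gives the symbols $\mathbf 1\otimes y$, $(\Delta\otimes\id)y$ and $(\id\otimes\Delta)y$. Rotating the first of these vectors gives the symbol $y\otimes\mathbf 1$. None of these operations adds a white vertex. We obtain all $Y_{0jk}$ and $Y_{ij0}$, as well as
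\[
Y_{102}+Y_{012},\qquad Y_{210}+Y_{201},\qquad Y_{201}+Y_{111}+Y_{021}.
\]
These span all ten $Y_{ijk}$.

\emph{The case $(l,s)=(4,3)$.} The symbols are the invariants of degree six in $E_3$. By duality with degree three, they have rank one in each multidegree. Add to $v\in K(3,2)$ a new leg ending at a black vertex of degree one. If the new leg is the second, third or fourth, this inserts $\vol$ into the symbol. Taking the symbol of $v$ to be $Y_{ij}$, we obtain a generator in every multidegree except $(2,2,2)$.

If the new leg is the first, then the new symbol is $v$ itself. For $v=h_3Y_{012}$, its component of multidegree $(2,2,2)$ is $Y_{210}Y_{012}$. This is a sum, with unit coefficients, of the tensors $\bar a\otimes ab\otimes\bar b$ for $a\ne b$, where $\bar a$ is the product of the two letters other than $a$. So it generates the invariants of the remaining multidegree.
\end{proof}

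\begin{proof}[Proof of Theorem~\ref{webs}]
Let $L$ be the $\cA$-span of the $F(G)$, over all diagrams $G$ of weight $d$ with $n$ boundary points. Each $F(G)$ is killed by $\Theta_1$, and its component on each support is an invariant in $V^{\otimes3d}$. These components lie in $S^{(d,d,d)}$, because that module is a direct summand. Thus $L\subseteq K_n^{(d,d,d)}$. Conversely, $L$ contains the generator $g$ of Section 4, which comes from $d$ black vertices placed side by side, and $L$ is $\cH_n$-stable by Lemma~\ref{crossing}. Hence $L=K_n^{(d,d,d)}$.

We show by induction on the number of white vertices that every $F(G)$ lies in the span of the vectors of augmented webs. By Lemma~\ref{isotopy}, the part of $G$ inside a disk crossed by $l$ legs may be evaluated first, as an element of some $K(l,s)$. We may then expand that element by Lemma~\ref{small}. Note also that the edges leaving a cycle outward at a black vertex can be gathered into a single edge, by reversing a contraction. So a cycle with $k$ vertices, together with its interior, can be enclosed in a disk with at most $k$ legs.

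A component that misses the boundary can be replaced by a scalar. A loop at a black vertex can be deleted along with its interior, at the cost of a scalar, by the case $l=1$ of Lemma~\ref{small}. Repeat these steps and contract edges between distinct black vertices for as long as possible. Then insert a black vertex in every edge that has no black endpoint. The graph is now bipartite, its boundary points are adjacent to black vertices, and every component meets the boundary. No white vertex has been added. If the graph is not an augmented web, it contains one of the following.
\begin{enumerate}
\item A cycle of length two, or a black vertex of degree one next to a white vertex. This lies in a disk with at most two legs and at least one white vertex.
\item A cycle of length four, or a black vertex of degree two between distinct white vertices. This lies in a disk with at most four legs and at least two white vertices.
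\item A black vertex of degree at most two with only boundary neighbors. Then $F(G)=0$, since $h_1$ and $h_2$ truncate to zero.
\item A black vertex of degree two between a white vertex and the boundary. Erase it, and draw the white vertex with its third leg running straight to the boundary. Truncation kills the terms $Y_{03}$ and $Y_{12}$ of $\eta$. The remaining term is a multiple of $Y_{30}$, the symbol of a diagram with no white vertex.
\end{enumerate}
In cases (1) and (2), Lemma~\ref{small} lowers the number of white vertices. This completes the induction.

So the $F(G)$ with $G\in AW(n,d)$ span $K_n^{(d,d,d)}$. This module is free of rank $|AW(n,d)|$ by Section 4 and Theorem~\ref{count}, so they form a basis.

Finally, let $\bar y$ be the truncation of the symbol of $\langle G\rangle$. Then $F(G)=h([n])\cdot(0\otimes\bar y)$. Lemma~\ref{commute}, \eqref{shift} and \eqref{rotation} give $\tau F(G)\doteq h([n])\cdot(\bar y\otimes0)\doteq F(\rot(G))$.
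\end{proof}

\section{Future directions}

Rotation-invariant web bases exist for four-row rectangles \cite{GPPSS}, so one might expect Theorem~\ref{webs} to extend to $r=4$. It does not, even at $q=1$.

\begin{proposition}
Suppose that $r\ge2$, $n\ge2r$, and some odd $e>1$ divides both $r-1$ and $n$. Then the complex $\symm_n$-module $S^{(2^r,1^{n-2r})}$ has no basis that the long cycle permutes up to sign. In particular, $S^{(2,2,2,2,1)}$ has none.
\end{proposition}
\begin{proof}
Let $w$ be the $(n/e)$th power of the long cycle. It is an even permutation, so its trace on this module equals its trace on the module of conjugate shape $(n-r,r)$. That trace is the number of $r$-subsets fixed by $w$ minus the number of $(r-1)$-subsets fixed by $w$, namely
\[
0-\binom{n/e}{(r-1)/e}<0.
\]
But a signed permutation matrix of odd order has no diagonal entry equal to $-1$, so its trace is nonnegative.
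\end{proof}

This obstruction applies to every $r\geq2$ for which $r-1$ is not a power of two. The first two remaining values, $r=2$ and $r=3$, are settled by Theorems~\ref{main} and~\ref{webs}.

\begin{question}
For $r=5,9,17,\dots$, do the vectors $F(\pi)$ extend to a basis of $K_n^{(d^r)}$ that $\tau$ permutes up to units?
\end{question}

\begin{thebibliography}{99}

\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem{DJ} R. Dipper and G. James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. 52 (1986), 20--52.

\bibitem{FPPS} C. Fraser, R. Patrias, O. Pechenik, and J. Striker, \emph{Web invariants for flamingo Specht modules}, Algebr. Comb. 8 (2025), 235--266.

\bibitem{GPPSS} C. Gaetz, O. Pechenik, S. Pfannerer, J. Striker, and J. P. Swanson, \emph{Rotation-invariant web bases from hourglass plabic graphs}, arXiv:2306.12501.

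\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Jimbo} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986), 247--252.

\bibitem{Kim} J. Kim, \emph{An embedding of the skein action on set partitions into the skein action on matchings}, Electron. J. Combin. 31 (2024); arXiv:2209.00837. Numbering follows the 2022 preprint.

\bibitem{KimWebs} J. Kim, \emph{Rotation invariant webs for three row flamingo Specht modules}, arXiv:2402.11994.

\bibitem{KR} J. Kim and B. Rhoades, \emph{Set partitions, fermions, and skein relations}, Int. Math. Res. Not. IMRN (2023); arXiv:2109.06373.

\bibitem{Majid} S. Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.

\bibitem{Moon} D. Moon, \emph{Highest weight vectors of irreducible representations of the quantum superalgebra $U_q(gl(m,n))$}, J. Korean Math. Soc. 40 (2003), 1--28.

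\bibitem{PPS} R. Patrias, O. Pechenik, and J. Striker, \emph{A web basis of invariant polynomials from noncrossing partitions}, Adv. Math. 408 (2022); arXiv:2112.05781.

\bibitem{Rhoades} B. Rhoades, \emph{A skein action of the symmetric group on noncrossing partitions}, J. Algebraic Combin. 45 (2017), 81--127; arXiv:1501.04680.

\bibitem{Selinger} P. Selinger, \emph{A survey of graphical languages for monoidal categories}, in New structures for physics, Lecture Notes in Phys. 813, Springer, 2011, 289--355.

\end{thebibliography}

\end{document}
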